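\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amsfonts,amssymb]{revtex4-1}
\newcommand{\mathe}{\mathrm{e}}
\newcommand{\mathi}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Green's functions and Hadamard parametrices for gauge fields and gravitons\\ in covariant gauges on arbitrary backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct retarded and advanced Green's functions and Hadamard parametrices for nonminimal operators on globally hyperbolic spacetimes of dimension $n \geq 3$. The principal symbol has to be Lorentz invariant and invertible off the light cone, and the spin of each lower-order coefficient must not exceed its dimension. This covers linearized Einstein--Yang--Mills--Higgs theory around any background, on or off shell, in linear covariant gauges with position-dependent parameters. For the graviton with constant gauge parameters we determine exactly which symmetric potentials admit Green's functions, and find that some do not. We also bound the light-cone singularity of the parametrix by the spins of the fields. For the graviton the sharp bound is $\sigma^{-n/2-1}$, which answers for all $n$ a question left open by Fr\"ob and Taslimi Tehrani.
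\end{abstract}

\maketitle

\section{Introduction}

Perturbative quantization on a curved spacetime $M$ starts from two objects. One is the retarded Green's function of the linearized equation of motion (EOM). The other is a Hadamard parametrix, which fixes the singular part of the two-point function and is used to define composite operators~\cite{dewittbrehme,kaywald,hollandswald,hollands}. If the EOM is normally hyperbolic, i.e., its principal part is the wave operator $\nabla^2$, both exist whatever the lower-order terms are~\cite{bgp,sahlmannverch}. Gauge fields and gravitons have such an EOM only in Feynman and de Donder gauge.

Fr\"ob and Taslimi Tehrani~\cite{ft} lifted this restriction in two cases: a vector field of constant mass with gauge parameter $\xi$, and the graviton on an Einstein spacetime with two constant gauge parameters $\xi$ and $\zeta$. They obtained closed formulas for the Green's functions, and computed the Hadamard expansions in four dimensions. Their construction uses that the wave operators are intertwined by the gradient, the divergence and the trace. These identities fail for a variable mass, in the presence of matter, and off shell; an extension to other background fields is suggested in Ref.~\cite{ft} but not carried out. They also found that an expected term of order $\sigma^{-4}$ in the graviton parametrix cancels, where $\sigma$ is Synge's world function. They left open why this happens, and whether it persists for $n \neq 4$.

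The difficulty with other backgrounds is a real one. Nonminimal operators are in general only weakly hyperbolic, so that well-posedness depends on the lower-order terms through Levi conditions. Such conditions are known for general systems with characteristics of constant multiplicity~\cite{kajitani,taglialatelavaillant}, but we are not aware of an evaluation of them for the operators considered here. Particular equations have been reduced to wave equations with the help of auxiliary fields, among them quadratic gravity~\cite{noakes}, gravitational effective field theories~\cite{fhk} and coupled Proca fields~\cite{fewsterklein}. In Ref.~\cite{garciakhavkine} an operator is multiplied by its adjugate to obtain a power of $\nabla^2$ as principal part.\footnote{The arXiv version of Ref.~\cite{garciakhavkine} states well-posedness for such operators with no condition on the lower-order terms. Some condition is needed, as the scalar example in Ref.~\cite{fhk} and statement (B) below show.} We use both ideas. On the Euclidean side, curvature expansions are available for the same class of principal symbols~\cite{barvinskyvilkovisky,bkw}, but they do not decide whether Lorentzian Green's functions exist.

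The aim of this article is to give one criterion which applies to fields of any spin on any background. By the spin of a tensor we mean the largest boost weight in the Lorentz representation that it generates. We prove three statements.
\begin{itemize}
\item[(A)] \emph{Let $P$ be an operator of order $m$ on tensor fields, such that for each $j$ the coefficient of $j$ derivatives has spin at most $m-j$. If its principal symbol is invertible off the light cone, then $P$ has unique retarded and advanced Green's functions. They are obtained by applying differential operators to those of a normally hyperbolic system, which is constructed locally and covariantly from $P$.}
\item[(B)] \emph{Let $P_{\xi,\zeta}$ be the graviton operator for an arbitrary metric, with constant $\xi \neq 0$ and $\zeta \neq 0, 1/2$, and let $E$ be a real symmetric potential. Then $P_{\xi,\zeta} + E$ has retarded and advanced Green's functions if and only if}
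\begin{equation}
\label{levi}
c(\xi,\zeta) \, E^{\mu\nu\rho\sigma} k_\mu k_\nu k_\rho k_\sigma = 0
\end{equation}
\emph{at every point and for all null $k$, where}
\begin{equation}
\label{c_def}
c(\xi,\zeta) \equiv \frac{1-\zeta}{2 (1-2\zeta)^2} \left[ (\xi-1)(1-3\zeta) + \frac{n}{n-2} (1-\zeta) \right] .
\end{equation}
\item[(C)] \emph{A second-order operator as in (A) has a local and covariant Hadamard parametrix. Between fields of spin at most $w_1$ and $w_2$, it contains no term more singular than}
\begin{equation}
\label{bound}
\sigma^{1-n/2-q} , \qquad q = \lfloor (w_1+w_2)/2 \rfloor .
\end{equation}
\emph{The bound is attained for the vector field where $\xi \neq 1$, and for the graviton where $c(\xi,\zeta) \neq 0$.}
\end{itemize}
The hypothesis of (A) holds for the gauge-fixed Einstein--Yang--Mills--Higgs system around every smooth background. Statement (B) shows that it cannot be dropped, and that for the graviton with $c \neq 0$ it is the optimal condition on a symmetric potential.

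Our strategy is easiest to see for the vector field. The term which spoils normal hyperbolicity is the gradient of $\nabla^\mu A_\mu$. If this divergence is regarded as an independent field, that term is of first order, and the divergence of the EOM supplies a wave equation for the new field. In general we promote to independent fields all irreducible parts of the $j$th derivative for which $j$ plus the spin is at most some number $N$. The condition in (A) makes this set of fields closed under $\nabla^2$, up to first derivatives, once $N$ is large.

In Sec.~\ref{section_green} we construct the Green's functions, in Sec.~\ref{section_ward} we derive their Ward identities, and in Sec.~\ref{section_hadamard} we study the Hadamard expansion. Section~\ref{section_outlook} lists what remains open. Two longer arguments are given in the Appendices. Throughout, $M$ is globally hyperbolic, oriented and time-oriented, with signature $(-+\cdots+)$ and dimension $n \geq 3$, and all coefficients are smooth.

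\section{Green's functions}
\label{section_green}

A retarded (advanced) Green's function of $P$ is a continuous linear map $G$ from compactly supported smooth fields to smooth fields, with
\begin{equation}
P G f = f = G P f , \qquad \operatorname{supp} G f \subset J^\pm(\operatorname{supp} f) .
\end{equation}
We identify $G$ with its kernel. We treat the retarded case, and the advanced one follows by reversing the time orientation. The analytic input is the following~\cite{bgp,baer}. A normally hyperbolic operator $\cN = \nabla^2 - Z$, with $Z$ of order at most one, is a bijection on the smooth sections with past compact support, and its inverse $G_\cN$ is the retarded Green's function.

\subsection{General fields}

\subsubsection*{Spin and admissible operators}

Our fields are sections of finite direct sums of tensor bundles. Each summand may carry internal indices with a gauge connection, which is included in $\nabla$. The Lorentz algebra acts on each fibre, trivially on the internal indices.

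Fix a boost generator $\mathfrak{b}$ with eigenvalues $1,0,-1$ on vectors. The \emph{spin} of an irreducible representation is the largest eigenvalue of $\mathfrak{b}$ on it. A tensor has spin at most $w$ if it lies in a sum of irreducible representations of spin at most $w$; for $w < 0$ this means that it vanishes. Thus a tensor of rank $r$ has spin at most $r$, a differential form has spin at most $1$, and the Riemann tensor has spin at most $2$.

Spin is subadditive under tensor products, and is not raised by invariant linear maps such as contractions. A representation and its dual have the same spin, and spin zero means Lorentz invariance. Since the projections onto given spin are parallel, $\nabla$ raises the spin by at most one.

Let $\nabla^{(j)}$ be the symmetrized $j$th derivative, which maps sections of $V$ to sections of $S^j \otimes V$, where $S^j$ denotes the symmetric tensors of rank $j$. We call an operator from $V$ to $W$ \emph{admissible of dimension $m$}, and write $D \in \cD^m$, if
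\begin{equation}
\label{admissible}
D = \sum_{j=0}^m C_j \nabla^{(j)} , \qquad \operatorname{spin} C_j \leq m-j .
\end{equation}
Here the spin refers to all indices of $C_j$, including those of $V$ and $W$, and $\cD^m = 0$ for $m < 0$. Moving a derivative onto a coefficient lowers the order by one and raises the spin by at most one. Commuting two derivatives lowers the order by two and produces a curvature, of spin at most two. Therefore the symmetrization in Eq.~\eqref{admissible} is immaterial, and
\begin{equation}
\label{closure}
\cD^m \, \cD^{m'} \subset \cD^{m+m'} , \qquad (\cD^m)^\dagger \subset \cD^m ,
\end{equation}
where $\dagger$ is the formal adjoint.

Now let $P \in \cD^m$ map $V$ to itself, and let $p(x,k)$ be its principal symbol, obtained from $C_m \nabla^{(m)}$ by the replacement $\nabla \to k$. We call $P$ \emph{nondegenerate} if $p$ is invertible for $k^2 \neq 0$. Since $C_m$ is Lorentz invariant, $\det p$ is then a nowhere vanishing function times a power of $k^2$. By Cramer's rule there is an $s$ such that $(k^2)^s p^{-1}$ is an invariant polynomial in $k$. Replacing $k \to \nabla$ in it gives an operator $A \in \cD^{2s-m}$, and
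\begin{equation}
Q \equiv A P \in \cD^{2s}
\end{equation}
has principal symbol $(k^2)^s$ times the identity.

\subsubsection*{Reduction to a normally hyperbolic system}

Let $\pi_j^w$ be the projection of $S^j \otimes V$ onto its part of spin at most $w$. We need one algebraic fact, which is proved in Appendix~\ref{appendix_algebra}. \emph{There is a $j_0 \geq 2s$ such that for all $j \geq j_0$ and all $w$ one can find invariant linear maps $I_1$ and $I_2$, acting trivially on internal indices, with}
\begin{equation}
\label{symbol_identity}
\pi_j^w ( k^j \otimes u ) = I_1 \left[ k \otimes \pi_{j-1}^{w-1} ( k^{j-1} \otimes u ) \right] + I_2 \left[ (k^2)^s \, k^{j-2s} \otimes u \right]
\end{equation}
\emph{for all covectors $k$ and all $u \in V$.} Here $k^j$ is the $j$th tensor power. Being invariant, $I_1$ and $I_2$ define parallel bundle maps.

Let $w_V$ be the largest spin in $V$, choose $N \geq 2 j_0 + w_V$, and set
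\begin{equation}
J_a \equiv \pi_a^{N-a} \nabla^{(a)} \in \cD^a , \qquad a = 0, \dots, N ,
\end{equation}
with $J_a = 0$ for $a > N$. The target $\cW_a$ of $J_a$ has spin at most $N-a$. We write $J = (J_0,\dots,J_N)$ and $\cW = \bigoplus_a \cW_a$. Since $J_0$ is the identity, the projection $\Pi$ onto $\cW_0 = V$ satisfies $\Pi J = 1$.

We now show that every $D \in \cD^d$ from $V$ to a bundle $W$ of spin at most $N+2-d$ can be written as
\begin{equation}
\label{division}
D = \sum_b Z_b J_b + \tilde{S} Q , \qquad Z_b \in \cD^{d-b} \text{ of order at most one} , \qquad \tilde{S} \in \cD^{d-2s} .
\end{equation}
The proof is by induction on the differential order $i$ of $D$, the case $D = 0$ being trivial. Let $C_i$ be the top coefficient. If $i < j_0$, then $S^i \otimes V$ has spin at most $i + w_V \leq N-i$. Hence $C_i \nabla^{(i)} = C_i J_i$, and subtracting this term lowers the order.

Let then $i \geq j_0$. The contraction of $C_i$ with an element of $W^*$ has spin at most $(d-i) + (N+2-d)$, so it annihilates all parts of $S^i \otimes V$ of higher spin. This means that $C_i = C_i \pi_i^{N+2-i}$. Using Eq.~\eqref{symbol_identity} with $j = i$ and $w = N+2-i$, we see that
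\begin{equation}
D - C_i I_1 \nabla J_{i-1} - C_i I_2 \nabla^{(i-2s)} Q
\end{equation}
has order less than $i$. It lies in $\cD^d$ by Eq.~\eqref{closure}. Moreover $C_i I_1 \nabla \in \cD^{d-i+1}$ and $C_i I_2 \nabla^{(i-2s)} \in \cD^{d-2s}$, which completes the induction.

The operator $D = \nabla^2 J_a$ satisfies the hypothesis with $d = a+2$ and $W = \cW_a$. Collecting the resulting identities~\eqref{division} for all $a$ and setting $S = \tilde{S} A$, we obtain
\begin{equation}
\label{reduction}
\cN J = S P , \qquad \cN = \nabla^2 - Z , \qquad Z_{ab} \in \cD^{a+2-b} , \qquad S_a \in \cD^{a+2-m} ,
\end{equation}
with $Z$ of order at most one. Thus $\cN$ is normally hyperbolic on $\cW$. Once $N$, $I_1$ and $I_2$ are fixed, no further choices enter. The coefficients of $\cN$ and $S$ are local and covariant expressions in the curvatures, the coefficients of $P$ and their derivatives.

\subsubsection*{Existence and uniqueness}

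Suppose that $u$ has past compact support and $Pu = f$. Then $\cN J u = S f$, and hence $J u = G_\cN S f$. It follows that $u$ is unique and equal to $G f$, where
\begin{equation}
\label{green}
G = \Pi \, G_\cN \, S , \qquad J G = G_\cN S .
\end{equation}
In particular $G P = 1$.

It remains to show that a solution $u$ exists. The adjoint $P^\dagger$ is also admissible and nondegenerate, so we have $\cN' J' = S' P^\dagger$ and $\Pi' J' = 1$ for suitable primed operators. Taking adjoints gives $P S'^\dagger = J'^\dagger \cN'^\dagger$ and $J'^\dagger \Pi'^\dagger = 1$. Since $\cN'^\dagger$ is normally hyperbolic, the field
\begin{equation}
u = S'^\dagger \, G_{\cN'^\dagger} \, \Pi'^\dagger f
\end{equation}
is smooth, is supported in $J^+(\operatorname{supp} f)$, and solves $P u = f$. By uniqueness it equals $G f$. Continuity and the support property of $G$ follow from those of $G_\cN$, and statement (A) is proved. This last step used only that $P$ and $P^\dagger$ satisfy identities $\cN J = S P$ with $\Pi J = 1$.

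\subsection{Vector field}

Consider the operator
\begin{equation}
\label{vector_p}
(P A)_\mu = \nabla^2 A_\mu - R_\mu{}^\nu A_\nu - \nabla_\mu \left[ \left( 1 - \xi^{-1} \right) \nabla^\nu A_\nu \right] + E_\mu{}^\nu A_\nu ,
\end{equation}
with a nowhere vanishing function $\xi$ and an arbitrary potential $E$. The case of Ref.~\cite{ft} is constant $\xi$ and $E_{\mu\nu} = - m^2 g_{\mu\nu}$. Since $E$ has rank two, $P$ is always admissible, and it is nondegenerate because $\det p \propto \xi^{-1} (k^2)^n$.

Here a single auxiliary field $b = \xi^{-1} \nabla^\mu A_\mu$ is enough. Using $\nabla^\mu ( \nabla^2 A_\mu - R_\mu{}^\nu A_\nu ) = \nabla^2 \nabla^\mu A_\mu$, we find that $P A = f$ implies
\begin{equation}
\label{vector_n}
\cN \begin{pmatrix} A_\mu \\ b \end{pmatrix} \equiv \begin{pmatrix} \nabla^2 A_\mu + ( E_\mu{}^\nu - R_\mu{}^\nu ) A_\nu - \nabla_\mu [ (\xi-1) b ] \\ \nabla^2 b + \nabla^\mu ( E_\mu{}^\nu A_\nu ) \end{pmatrix} = \begin{pmatrix} f_\mu \\ \nabla^\mu f_\mu \end{pmatrix} .
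\end{equation}
In terms of the blocks of $G_\cN$, the Green's function is therefore
\begin{equation}
\label{vector_green}
G_{\mu\beta'} = (G_\cN^{AA})_{\mu\beta'} - \nabla_{\beta'} (G_\cN^{Ab})_\mu .
\end{equation}

\subsection{Tensor field}

Let $L$ be the Hessian of the Einstein--Hilbert action with cosmological constant at an arbitrary metric, normalized as in Ref.~\cite{ft}. With functions $\xi \neq 0$ and $\zeta \neq 0, 1/2$, we set
\begin{equation}
P_{\xi,\zeta} \equiv L - T^\dagger \xi^{-1} T , \qquad (T h)_\mu \equiv \nabla^\nu h_{\mu\nu} - \frac{1}{2\zeta} \nabla_\mu h ,
\end{equation}
where $h = g^{\mu\nu} h_{\mu\nu}$ on the right-hand side. The second-order coefficient of $L$ is built from the metric, there is no first-order term, and the potential is linear in the curvature and the cosmological constant. Hence $P_{\xi,\zeta} \in \cD^2$. Its principal symbol is
\begin{equation}
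(p\,h)_{\mu\nu} = \frac{k^2}{2} h_{\mu\nu} - \left( 1 - \frac{1}{\xi} \right) k^\rho k_{(\mu} h_{\nu)\rho} + \frac{1}{2} \left( 1 - \frac{1}{\xi\zeta} \right) \left( k_\mu k_\nu h + g_{\mu\nu} k^\rho k^\sigma h_{\rho\sigma} \right) - \frac{1}{2} \left( 1 - \frac{1}{2\xi\zeta^2} \right) g_{\mu\nu} k^2 h .
\end{equation}
The inverse is the flat-space propagator~\cite{ft},
\begin{equation}\begin{split}
\label{tensor_inverse}
p^{-1}_{\mu\nu\rho\sigma} &= \frac{2}{k^2} \left( g_{\mu(\rho} g_{\sigma)\nu} - \frac{g_{\mu\nu} g_{\rho\sigma}}{n-2} \right) + 4 (\xi-1) \frac{k_{(\mu} g_{\nu)(\rho} k_{\sigma)}}{(k^2)^2} \\
&\quad+ \frac{4 (1-\zeta)}{(n-2)(1-2\zeta)} \frac{g_{\mu\nu} k_\rho k_\sigma + k_\mu k_\nu g_{\rho\sigma}}{(k^2)^2} - 8 c(\xi,\zeta) \frac{k_\mu k_\nu k_\rho k_\sigma}{(k^2)^3} ,
\end{split}\end{equation}
with $c$ given by Eq.~\eqref{c_def}. Thus $P_{\xi,\zeta}$ is nondegenerate, and (A) provides its Green's functions for every globally hyperbolic metric.

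\subsubsection*{Coupling to matter}

Add a Yang--Mills field with field strength $F$, and scalars $\phi$ with an arbitrary smooth gauge-invariant potential. Assign dimension $0$ to functions of the background $\phi$, dimension $1$ to $\nabla$, $F$ and $\nabla\phi$, and dimension $2$ to the Riemann tensor. Each term of the second variation of the action is then a contraction of total dimension at most two. The spin of each background factor is at most its dimension, so the Hessian lies in $\cD^2$.

We may take the gauge conditions $Th + \cdots$ and $\nabla^\mu a_\mu + \cdots$, where $a$ is the perturbation of the gauge field. The dots stand for any terms without derivatives whose coefficients have spin at most one. Examples are 't~Hooft's $R_\xi$ terms and $\nabla_\mu \phi \, \delta\phi$. The gauge-fixed operator is admissible, and its principal symbol is the direct sum of the tensor, vector and scalar ones. Statement (A) therefore applies around every background, whether or not it solves the field equations. Inflationary, charged black hole and non-Abelian backgrounds are special cases.

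\subsubsection*{Landau-type gauges}

To allow $\xi$ to vanish, keep the Nakanishi--Lautrup field $B$ and consider
\begin{equation}
P_B (h,B) = ( L h + T^\dagger B , \; T h + \xi B ) .
\end{equation}
Replace each entry by its principal symbol, and let $(h,B)$ be in the kernel for some $k^2 \neq 0$. The divergence of the first component gives $k^2 B_\mu + (1-1/\zeta) k_\mu k^\nu B_\nu = 0$, so that $B = 0$. Then $h$ is in the kernel of the symbol of $P_{1,\zeta}$, and vanishes as well.

Now regard $B$ as the degree-one part of an inhomogeneous differential form, and extend $P_B$ by the identity on the other degrees. Let $D = 1 \oplus (\mathrm{d} + \delta)$. Then $D P_B D \in \cD^2$ is nondegenerate, and has a Green's function $\tilde{G}$. The operator $D$ is bijective on fields of past compact support, because $(\mathrm{d}+\delta)^2$ is normally hyperbolic up to a sign. Hence $D \tilde{G} D$ is the Green's function of $P_B$. Its $hh$ block is that of $\tilde{G}$, so the bound~\eqref{bound} holds in these gauges too.

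\subsubsection*{The allowed potentials}

We turn to statement (B). Let $\xi$ and $\zeta$ be constant, and let $E^{\mu\nu\rho\sigma} = E^{(\mu\nu)(\rho\sigma)} = E^{\rho\sigma\mu\nu}$. Such a tensor is the sum of a totally symmetric traceless part, which has spin $4$, and of traces and a part of Riemann type, which have spin at most $2$. The first part vanishes precisely if $E^{\mu\nu\rho\sigma} k_\mu k_\nu k_\rho k_\sigma = 0$ for all null $k$. In this case $P_{\xi,\zeta} + E$ is admissible and (A) applies.

If instead $c(\xi,\zeta) = 0$, then $(k^2)^2 p^{-1}$ is a quadratic polynomial by Eq.~\eqref{tensor_inverse}. Let $A$ be the corresponding operator. The second-order coefficients of $A$ and $P_{\xi,\zeta}$ are parallel, and neither operator has a first-order term. For any $E$ we thus have
\begin{equation}
A ( P_{\xi,\zeta} + E ) = \nabla^2 \nabla^2 + D_2
\end{equation}
with $D_2$ of order at most two. Take $J h = (h, \nabla h, \nabla^2 h)$. Then
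\begin{equation}
\nabla^2 J h = \left( \nabla^2 h , \; \nabla (\nabla^2 h) + [\nabla^2,\nabla] h , \; - D_2 h \right) + \left( 0, 0, A ( P_{\xi,\zeta} + E ) h \right) ,
\end{equation}
and the first bracket is of at most first order in the components of $Jh$. This is an identity of the form $\cN J = S (P_{\xi,\zeta} + E)$. Since $P_{\xi,\zeta} + E$ is formally self-adjoint, Green's functions again exist.

Condition~\eqref{levi} is therefore sufficient. Its necessity is suggested by the case of constant coefficients, where the last term of Eq.~\eqref{tensor_inverse} leads to the dispersion relation $(k^2)^3 \propto c \, E^{\mu\nu\rho\sigma} k_\mu k_\nu k_\rho k_\sigma$ and to growth rates of order $|k|^{1/3}$. The proof for arbitrary coefficients is given in Appendix~\ref{appendix_nogo}.

\section{Ward identities}
\label{section_ward}

The identities of this section are known as formal relations~\cite{dewitt,barvinskyvilkovisky}. What (A) adds is that all Green's functions which occur in them exist.

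Let $L$ now be the Hessian of the Einstein--Yang--Mills--Higgs action, $T$ the set of gauge conditions and $Y$ the matrix of inverse gauge parameters, so that $P = L - T^\dagger Y T$. The generator $K$ of gauge transformations acts on a vector field $v$ and a gauge parameter $\theta$ by
\begin{equation}
K (v,\theta) = \left( 2 \nabla_{(\mu} v_{\nu)} , \; v^\nu F_{\nu\mu} + \nabla_\mu \theta , \; v^\mu \nabla_\mu \phi - \theta \phi \right) ,
\end{equation}
and lies in $\cD^1$. The ghost operator $P_\text{gh} = T K$ thus lies in $\cD^2$. Its principal symbol is block diagonal with blocks $k^2 g_{\mu\nu} + (1 - 1/\zeta) k_\mu k_\nu$ and $k^2$, and is nondegenerate for $\zeta \neq 1/2$. We denote the Green's functions of $P_\text{gh}$ and $P_\text{gh}^\dagger$ by $G_\text{gh}$ and $\bar{G}_\text{gh}$.

Applying $K^\dagger P = K^\dagger L - P_\text{gh}^\dagger Y T$ to $G f$ and using uniqueness, we obtain
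\begin{equation}
\label{ward_offshell}
Y T G = - \bar{G}_\text{gh} \left( K^\dagger - K^\dagger L \, G \right) .
\end{equation}
On shell we have $L K = 0 = K^\dagger L$, and this becomes the divergence identity
\begin{equation}
\label{ward}
Y T G = - \bar{G}_\text{gh} K^\dagger .
\end{equation}
For the Maxwell field it is the relation $\nabla^\nu G_{\nu\beta'} = - \xi \nabla_{\beta'} G_0$ of Ref.~\cite{ft}, with $G_0$ the massless scalar Green's function.

For a conserved source, $K^\dagger f = 0$, Eq.~\eqref{ward} gives $T G f = 0$ and hence $L G f = f$. If primes refer to a second gauge, the field $u = G f - K G'_\text{gh} T' G f$ satisfies $T' u = 0$ and $L u = f$. Therefore $u = G' f$, and the retarded solutions in the two gauges differ by a gauge transformation.

\section{Hadamard expansion}
\label{section_hadamard}

From now on $P \in \cD^2$ is nondegenerate. We work in a causally convex region inside a convex normal neighborhood, and write $\sigma_\mu = \nabla_\mu \sigma$. To treat even and odd dimensions together, we define functions $f_k(\sigma)$ for $k \in \mathbb{Z}$ by
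\begin{equation}
\label{fk}
f_0 = - \mathi \frac{\Gamma(n/2-1)}{2 (2\pi)^{n/2}} \sigma^{1-n/2} , \qquad f_k' = f_{k-1} , \qquad \sigma f_{k-1} = \left( k + 1 - \frac{n}{2} \right) f_k .
\end{equation}
Here $f_k$ is a multiple of $\sigma^{k+1-n/2}$, with an extra factor $\ln(\mu^2 \sigma)$ if the exponent is a nonnegative integer. The last two relations hold up to polynomials in $\sigma$. They remain valid for the distributions defined by the prescriptions $\sigma \pm \mathi \epsilon (t-t')$, which we label by $\pm$. Series in the $f_k$ are asymptotic, and we write $\simeq$ for equality up to a smooth kernel.

\subsection{General fields}

\subsubsection*{The parametrix}

Write $Z = Z^\mu \nabla_\mu + Z^0$. Using $\sigma^\mu \sigma_\mu = 2\sigma$ and Eq.~\eqref{fk}, we have for any smooth bitensor $U$
\begin{equation}
\label{qk}
\cN ( U f_k ) \simeq ( \cN U ) f_k + ( \mathcal{T}_k U ) f_{k-1} , \qquad \mathcal{T}_k \equiv 2 \sigma^\mu \nabla_\mu + 2k + \nabla^2 \sigma - n - \sigma_\mu Z^\mu .
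\end{equation}
The Hadamard parametrices of $\cN$ are $H_\cN^\pm = \sum_{k \geq 0} U_k f_k$, where the smooth coefficients are fixed by
\begin{equation}
\label{transport}
\mathcal{T}_0 U_0 = 0 , \qquad U_0(x,x) = 1 , \qquad \mathcal{T}_k U_k = - \cN U_{k-1} .
\end{equation}
We use the following known properties~\cite{radzikowski,sahlmannverch,bgp}:
\begin{equation}
\cN H_\cN^\pm \simeq 0 , \qquad H_\cN^+ - H_\cN^- \simeq G_\cN^\text{ret} - G_\cN^\text{adv} ,
\end{equation}
and the wave front sets of $H_\cN^+$ and $H_\cN^-$ consist of null covectors of opposite time orientation.

For $P$ we define
\begin{equation}
\label{parametrix}
H^\pm \equiv \Pi \, H_\cN^\pm \, S ,
\end{equation}
where $S$ acts on the kernel through its adjoint at $x'$. This is a series in the $f_k$ with finitely many negative $k$, and its coefficients are local and covariant. By Eq.~\eqref{green}, $H^+ - H^- \simeq G^\text{ret} - G^\text{adv}$.

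Differential operators do not enlarge wave front sets, and two kernels with disjoint wave front sets which agree up to a smooth kernel are both smooth. Hence every linear differential identity between the functions $G^\text{ret} - G^\text{adv}$ holds for $H^+$ and $H^-$ separately, up to smooth terms. In particular,
\begin{equation}
\label{parametrix_props}
P H^\pm \simeq 0 \simeq H^\pm P , \qquad J H^\pm \simeq H_\cN^\pm S ,
\end{equation}
and on shell the parametrices obey the Ward identity~\eqref{ward}. For the same reason, $H^\pm$ is independent of the choice of reduction up to smooth terms. It also gives the singular part of any two-point function which has the correct commutator and satisfies the microlocal spectrum condition. The Feynman parametrix is $H^\text{F} = G^\text{ret} + H^-$. We drop the label $\pm$ below.

Since $S$ can be of high order, Eq.~\eqref{parametrix} seems to contain very singular terms. We now show that all those which violate the bound~\eqref{bound} cancel.

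\subsubsection*{Spin of the Hadamard coefficients}

We write $U \in \cB^e$ if, for all $j \geq 0$, the coincidence limit of the $j$th covariant derivative of $U$ at $x$ has spin at most $e+j$. By the Ricci identity and induction on $j$, it is enough to check this for symmetrized derivatives. These are the Taylor coefficients of $U$ in normal coordinates $y$ around $x'$, in a frame which is parallel along the radial geodesics.

The Leibniz rule gives $\cB^e \cB^{e'} \subset \cB^{e+e'}$. A derivative at $x$ maps $\cB^e$ to $\cB^{e+1}$, and by Synge's rule so does a derivative at $x'$. A tensor field of spin at most $d$, at either point, lies in $\cB^d$. Finally, $\sigma = y^2/2$ lies in $\cB^{-2}$.

It follows that
\begin{equation}
\label{uk_class}
(U_k)_{ab} \in \cB^{2k+a-b} .
\end{equation}
Indeed, $2 \sigma^\mu \nabla_\mu + 2k$ multiplies the Taylor term of degree $j$ by $2(j+k)$. The rest of $\mathcal{T}_k$ vanishes at $y = 0$, and its entry $(a,b)$ lies in $\cB^{a-b}$ by Eq.~\eqref{reduction}. Likewise $\cN_{ab}$ maps $\cB^e$ to $\cB^{e+a+2-b}$. The recursion~\eqref{transport} then gives Eq.~\eqref{uk_class} by induction on $k$ and $j$.

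Next, $\nabla_\mu ( U f_k ) \simeq ( \nabla_\mu U ) f_k + \sigma_\mu U f_{k-1}$ with $\sigma_\mu \in \cB^{-1}$, and similarly at $x'$. An operator in $\cD^d$ therefore turns a series with coefficients in $\cB^{2k+e}$ into one with coefficients in $\cB^{2k+e+d}$. Since $S_b \in \cD^b$, we conclude that
\begin{equation}
\label{phi}
\Phi \equiv H_\cN S \simeq \sum_{k \geq k_0} \cU_k f_k , \qquad (\cU_k)_a \in \cB^{2k+a} ,
\end{equation}
for some integer $k_0$.

\subsubsection*{Order of the singularity}

We will use that a smooth bitensor $U$ which vanishes on the light cone is of the form $\sigma \tilde{U}$ with $\tilde{U}$ smooth. This is clear away from $y = 0$. Near $y = 0$, Malgrange's division theorem~\cite{hoermander} gives $U = \sigma \tilde{U} + y^0 r_1 + r_0$ with $r_0$ and $r_1$ independent of $y^0$, and evaluating at $y^0 = \pm |\mathbf{y}|$ shows that $r_0 = r_1 = 0$. If $U \in \cB^e$ then $\tilde{U} \in \cB^{e+2}$, because multiplication by $y^2$ is injective and Lorentz invariant. By Eq.~\eqref{fk}, a leading coefficient which vanishes on the cone can thus be absorbed into the next term of the series, and the classes in Eq.~\eqref{phi} are preserved.

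Restrict the indices at $x'$ to a summand $V_2$ of $V$ of spin at most $w_2$. We first show that one can take
\begin{equation}
\label{phi_bound}
2 k_0 + N + w_2 \geq 0 .
\end{equation}
Suppose that this fails, and consider the Taylor term of degree $j$ of $(\cU_{k_0})_a$. Each of its components is a scalar homogeneous polynomial of degree $j$, obtained by contraction with elements of $\cW_a^*$ and $V_2$. Its spin is at most
\begin{equation}
(2 k_0 + a + j) + (N-a) + w_2 < j .
\end{equation}
A homogeneous polynomial of degree $j$ is a harmonic one, of spin $j$, plus a multiple of $y^2$. Hence every Taylor term of $\cU_{k_0}$ is a multiple of $y^2$. In other words, along each null geodesic $y = \lambda y_0$ the coefficient $\cU_{k_0}$ vanishes to infinite order at $\lambda = 0$.

On the other hand, $\cN \Phi$ is smooth. By Eq.~\eqref{qk} its most singular term is $(\mathcal{T}_{k_0} \cU_{k_0}) f_{k_0-1}$, so $\mathcal{T}_{k_0} \cU_{k_0}$ vanishes on the cone. Along the geodesic this reads
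\begin{equation}
\left[ 2 \frac{\mathrm{d}}{\mathrm{d}\lambda} + \Omega(\lambda) \right] \left( \lambda^{k_0} \cU_{k_0} \right) = 0 , \qquad \Omega = \lambda^{-1} \left( \nabla^2 \sigma - n - \sigma_\mu Z^\mu \right) ,
\end{equation}
and $\Omega$ is smooth at $\lambda = 0$. Since $\lambda^{k_0} \cU_{k_0}$ tends to zero as $\lambda \to 0$, it vanishes identically. Thus $\cU_{k_0}$ vanishes on the cone, and we may raise $k_0$ by one. Repeating this gives Eq.~\eqref{phi_bound}.

Now let $V_1$ be a summand of spin at most $w_1$, and let $\cU f_k$ be the leading term of the block $H_{12}$ of $H$. We are free to choose $N$ such that $l = (N-w_1)/2$ is an integer. The $l$th derivative of a section of $V_1$ has spin at most $l + w_1 = N-l$, so it is entirely contained in $J_l$. By Eq.~\eqref{parametrix_props}, $\nabla^{(l)} H_{12}$ is then a block of $\Phi$. Its leading term is
\begin{equation}
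\sigma_{\mu_1} \cdots \sigma_{\mu_l} \, \cU f_{k-l} .
\end{equation}
If $k < -q$, then $2 (k-l) + N + w_2 = 2k + w_1 + w_2 < 0$, and by Eq.~\eqref{phi_bound} this coefficient vanishes on the cone. Since $\sigma_\mu \neq 0$ for $x \neq x'$, so does $\cU$, and we may raise $k$ by one. We arrive at
\begin{equation}
\label{hadamard}
H_{12} \simeq \sum_{k \geq -q} \cU_k f_k , \qquad \cU_k \in \cB^{2k} ,
\end{equation}
where the $\cU_k$ now denote the coefficients of this block. This is the bound~\eqref{bound}. It remains to show that it is attained.

\subsection{Vector field}

For the operator~\eqref{vector_p} the leading coefficient can be given on the whole neighborhood. By Eq.~\eqref{vector_green} it is determined by the block $U_0^{Ab}$ for the system~\eqref{vector_n}. Let $\gamma(\lambda)$ be the geodesic from $x' = \gamma(0)$ to $x = \gamma(1)$, and let $\Delta$ be the van Vleck--Morette determinant, for which $( 2 \sigma^\mu \nabla_\mu + \nabla^2 \sigma - n ) \sqrt{\Delta} = 0$. Along $\gamma$ we have $\sigma^\mu = \lambda \dot\gamma^\mu$. The equation $\mathcal{T}_0 U_0 = 0$ is solved by $(U_0^{Ab})_\mu = \sqrt{\Delta} \, a \dot\gamma_\mu$ and $U_0^{bb} = \sqrt{\Delta} \, b$, where the functions $a(\lambda)$ and $b(\lambda)$ satisfy
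\begin{equation}
2 \dot{a} = (\xi-1) \, b , \qquad 2 \dot{b} = - E_{\mu\nu} \dot\gamma^\mu \dot\gamma^\nu a , \qquad a(0) = 0 , \qquad b(0) = 1 .
\end{equation}
Consequently,
\begin{equation}
\label{vector_leading}
H_{\mu\beta'} \simeq - a(1) \sqrt{\Delta} \, \sigma_\mu \sigma_{\beta'} f_{-1} + \sum_{k \geq 0} (\cU_k)_{\mu\beta'} f_k .
\end{equation}
As $x \to x'$ we have $a(1) \to (\xi-1)/2$, so a term of order $\sigma^{-n/2}$ is present wherever $\xi \neq 1$.

For constant $\xi$ and a mass term, $a(1) = (\xi-1)/2$ on the light cone, and for $n = 4$ we recover the leading coefficient of Ref.~\cite{ft}. For other potentials a new effect appears. If $\xi$ and $E_{\mu\nu} \dot\gamma^\mu \dot\gamma^\nu$ are constant along $\gamma$, then
\begin{equation}
a(1) = \frac{\xi-1}{2} \frac{\sin \omega}{\omega} , \qquad \omega^2 = \frac{\xi-1}{4} E_{\mu\nu} \dot\gamma^\mu \dot\gamma^\nu .
\end{equation}
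The potential thus enters the \emph{leading} light-cone singularity, which never happens for a normally hyperbolic operator.

\subsection{Tensor field}

For the graviton $q = 2$. Since $\cU_k \in \cB^{2k}$, the Taylor terms of $\cU_k$ of degree less than $-2k$ vanish. The terms of degree $-2k$ make up the leading short-distance part of $H$, which is homogeneous of degree $2-n$ in $y$.

In the construction above, the bound on the spin of each term is the sum of the bounds for its factors, and a factor with a negative bound vanishes. The leading terms have bound zero. They can thus only involve the metric and the undifferentiated principal coefficient of $P$ at $x'$, and they equal the corresponding terms for the operator $p(x',\partial)$ in Minkowski space.

There $\partial^2 f_k \simeq 2 k f_{k-1}$, so that $(k^2)^{-2}$ and $(k^2)^{-3}$ in Eq.~\eqref{tensor_inverse} correspond to $f_1/2$ and $f_2/8$. Only the last term of Eq.~\eqref{tensor_inverse} produces $f_{-2}$, and we find on the light cone
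\begin{equation}
(\cU_{-2})_{\mu\nu\alpha'\beta'} = - c(\xi,\zeta) \big|_{x'} \, \sigma_\mu \sigma_\nu \sigma_{\alpha'} \sigma_{\beta'} + \mathcal{O}(y^5) .
\end{equation}
Since $f_{-2} = \frac{1}{4} n (n-2) \sigma^{-2} f_0$, a term of order $\sigma^{-n/2-1}$ is present wherever $c \neq 0$. This completes the proof of (C).

For $n = 4$ the coefficient agrees with the one of Ref.~\cite{ft}, namely $-2 c \, \sigma_\mu \sigma_\nu \sigma_{\alpha'} \sigma_{\beta'} \sqrt{\Delta}$. The term of order $\sigma^{-n/2-2}$, whose fate was left open there, is absent in every dimension and on every background. On Einstein spacetimes one can also see this from the formula of Ref.~\cite{ft}, in which four derivatives act only on second divided differences in the squared mass, whose expansion starts with $f_2$. The general reason is Eq.~\eqref{hadamard}: such a term would require a background tensor whose spin exceeds its dimension.

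\section{Outlook}
\label{section_outlook}

We have shown that the Green's functions and Hadamard parametrices needed for perturbation theory exist in the nondegenerate linear covariant gauges, around any background of the Einstein--Yang--Mills--Higgs system. Since (A) holds for any order, it also applies to quadratic gravity in gauges with a nondegenerate fourth-order symbol. By Eq.~\eqref{green}, the commutator functions of all these operators are decomposable in the sense of Ref.~\cite{fewster}, so the theory of Hadamard states developed there can be used for the real, formally Hermitian ones.

Several questions remain. The condition in (A) is sufficient, but not necessary in general, as the case $c = 0$ of (B) shows. We have not treated degenerate symbols, such as the Proca operator and the gauge $\zeta = 1/2$, or the limit $\zeta \to 0$. Finally, our Ward identities for the parametrices hold up to smooth terms. Constructing positive Hadamard states which satisfy them exactly is a global problem that we have not addressed; see Refs.~\cite{gmw,cmss} for recent progress.

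\appendix

\section{Proof of the symbol identity}
\label{appendix_algebra}

It is enough to treat each tensor summand of $V$ separately, without internal indices. Let $R_j$ be the homogeneous polynomials of degree $j$ in $k$, and let $X_j = V^* \otimes R_j$, which is the dual of $S^j \otimes V$. We write $X_j^{w}$ for its part of spin at most $w$. We show that for large $j$ and all $w$
\begin{equation}
\label{generation}
X_j^{w} = R_1 \cdot X_{j-1}^{w-1} + (k^2)^s X_{j-2s}^{w} .
\end{equation}
The multiplication map from $( R_1 \otimes X_{j-1}^{w-1} ) \oplus X_{j-2s}^{w}$ to $X_j^{w}$ is then invariant and onto. By complete reducibility it has an invariant right inverse, whose transpose provides the maps $I_1$ and $I_2$ in Eq.~\eqref{symbol_identity}.

To prove Eq.~\eqref{generation} we may complexify. Choose a Cartan subalgebra containing $\mathfrak{b}$, and positive roots which are nonnegative on $\mathfrak{b}$. The spin of an irreducible representation is then the eigenvalue of $\mathfrak{b}$ on its highest weight vector. Let $k_+ \in R_1$ be the highest weight vector, whose eigenvalue is $1$.

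For $n \geq 3$ the polynomial $k^2$ is irreducible, so the ring of polynomials modulo $k^2$ has no zero divisors. Its part $\mathcal{H}_j = R_j / k^2 R_{j-2}$ of degree $j$ is the irreducible representation on harmonic polynomials. Let $Y_j$ be the subspace of $V^* \otimes \mathcal{H}_j$ annihilated by all raising operators. Its dimension is the number of irreducible summands of $V^* \otimes \mathcal{H}_j$. This is at most $\dim V$, because an element of $Y_j$ is determined by its component along $V^* \otimes k_+^j$~\cite{goodmanwallach}.

Multiplication by $k_+$ maps $Y_{j-1}$ injectively into $Y_j$, and raises the eigenvalue of $\mathfrak{b}$ by one. Since the dimensions are bounded, it is bijective for all $j$ from some $j_1$ on. For these $j$, the highest weight vector of an irreducible summand of spin $w'$ in $V^* \otimes \mathcal{H}_j$ is $k_+$ times that of a summand of spin $w'-1$ in $V^* \otimes \mathcal{H}_{j-1}$.

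The sequence $0 \to X_{j-2} \to X_j \to V^* \otimes \mathcal{H}_j \to 0$, whose first map is multiplication by $k^2$, remains exact when we take the parts of spin at most $w$. It follows that
\begin{equation}
X_j^{w} = R_1 \cdot X_{j-1}^{w-1} + k^2 X_{j-2}^{w} , \qquad j \geq j_1 .
\end{equation}
Iterating this $s$ times and using $k^2 X_{j-3}^{w-1} \subset X_{j-1}^{w-1}$, we obtain Eq.~\eqref{generation} for $j \geq j_0 \equiv j_1 + 2s$.

\section{Nonexistence of Green's functions}
\label{appendix_nogo}

Suppose that condition~\eqref{levi} fails at a point $x_0$. We show that $P = P_{\xi,\zeta} + E$ has no retarded Green's function. The argument also allows variable $\xi$ and $\zeta$, and additional admissible terms of lower order. We follow the method of Ivrii and Petkov~\cite{ivriipetkov}, in which asymptotic solutions contradict the continuity of $G$. The scaling is a variant of Penrose's plane-wave limit~\cite{penrose}.

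\subsubsection*{Scaling}

Choose normal coordinates $y = (u,v,y_\perp)$ at $x_0$ and a radially parallel frame. We arrange that $g(x_0) = - 2 \, \mathrm{d}u \, \mathrm{d}v + \mathrm{d}y_\perp^2$, that $u$ and $v$ increase to the future, and that $c \, e \neq 0$, where $c = c(\xi,\zeta)$ and $e = E^{vvvv}$ are taken at $x_0$. Near $x_0$, the set $J^-(x_0)$ is exactly the flat past cone in these coordinates.

Expand the coefficients of $P$ in Taylor series, and collect the terms which are homogeneous of degree $d-2$ under dilations of $y$. The Taylor coefficients of the frame and the connection are universal polynomials in the curvature and its derivatives, of the appropriate dimension~\cite{abp}. Hence the term with index $d$ of $P_{\xi,\zeta}$ has spin at most $d$, and for $d = 0$ it is $p(\partial)$, with $p$ taken at $x_0$. The terms of $E$ have $d \geq 2$ and spin at most $d+2$.

For small $\tau > 0$ we set
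\begin{equation}
u = \tau z^u , \qquad v = \tau^5 z^v , \qquad y_\perp = \tau^3 z_\perp .
\end{equation}
This is a dilation by $\tau^3$ combined with a boost, and we apply the same boost to the frame components of the fields. It preserves the past cone. In $\tau^8 P$, a term with index $d$ and boost weight $w$ acquires the factor $\tau^{2+3d-2w}$.

For $P_{\xi,\zeta}$ the exponent is at least $2+d$. For $E$ it is at least $d-2$, and it vanishes only for $d = 2$ and $w = 4$. That term is $E_4 = e \, (\partial_v)^{\otimes 4}$. For a constant complex covector $\kappa$ we therefore have
\begin{equation}
\label{semiclassical}
\tau^8 \mathe^{-\kappa \cdot z/\tau} P \, \mathe^{\kappa \cdot z/\tau} \sim \sum_{j \geq 0} \tau^j L_j , \qquad L_0 = p(\kappa) + E_4 , \qquad L_1 = \frac{\partial p}{\partial \kappa_\mu} \partial_\mu + \Gamma(z) .
\end{equation}
Here $\Gamma$ is a polynomial matrix, and all $L_j$ are differential operators with polynomial coefficients. Since $y = \mathcal{O}(\tau)$, Taylor's theorem shows that the expansion holds with all derivatives, uniformly for $z$ in compact sets.

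\subsubsection*{Asymptotic solutions}

Take $\kappa_\perp = 0$, so that $\kappa^2 = - 2 \kappa_u \kappa_v$. The matrix $E_4$ has rank one, and since $g_{vv} = 0$ only the last term of Eq.~\eqref{tensor_inverse} contributes to $p^{-1}_{vvvv}$. Thus
\begin{equation}
\det L_0 = \left( 1 + e \, p^{-1}_{vvvv}(\kappa) \right) \det p(\kappa) = \left( 1 + \frac{c \, e \, \kappa_v}{\kappa_u^3} \right) \det p(\kappa) .
\end{equation}
We choose $\kappa_v = 1/|c e|$, and $\kappa_u = 1$ if $c e < 0$ or $\kappa_u = \mathe^{\mathi \pi/3}$ if $c e > 0$. This is a simple zero of $\det L_0$ as a function of $\kappa_u$. Hence $L_0$ has right and left null vectors $r$ and $l$, unique up to scale, and the constant complex vector $X^\mu = l \, (\partial p/\partial \kappa_\mu) \, r$ is nonzero.

We solve the equations $\sum_{i=0}^j L_i a_{j-i} = 0$ successively, with $a_0$ proportional to $r$. The $j$th equation determines $a_j$ up to a term $\alpha_j r$, provided that its contraction with $l$ vanishes. This condition for the next equation takes the form
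\begin{equation}
X^\mu \partial_\mu \alpha_j + ( l \, \Gamma \, r ) \alpha_j = \beta_j ,
\end{equation}
where $\beta_0 = 0$ and $\beta_j$ is an entire function determined by the earlier steps. After a complex linear change of coordinates this is a linear ordinary differential equation in one complex variable. It has entire solutions, and we can require $\alpha_0(0) = 1$. For any $\nu$, the field $h_\tau = \mathe^{\kappa \cdot z/\tau} \sum_{j \leq \nu} \tau^j a_j$ then satisfies
\begin{equation}
\label{quasimode}
h_\tau(0) = r + \mathcal{O}(\tau) , \qquad P h_\tau = \mathe^{\kappa \cdot z/\tau} \mathcal{O}(\tau^{\nu-7}) ,
\end{equation}
where the remainder is bounded with all its derivatives on compact sets.

\subsubsection*{The contradiction}

Let $\varphi = \operatorname{Re} \kappa \cdot z$. Since $\operatorname{Re} \kappa_u$ and $\kappa_v$ are positive, we have $\varphi \leq 0$ on the past cone, and the part of the cone where $\varphi \geq -1$ is compact. Choose a compactly supported function $\chi(z)$ which equals $1$ near that part. Choose also a smooth function $\psi$ with $\psi(t) = 1$ for $t \leq 1$ and $\psi(t) = 0$ for $t \geq 2$. The compactly supported source
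\begin{equation}
F_\tau \equiv \psi(\varphi/\tau) \, \chi P h_\tau + \psi(4\varphi+4) \, [P,\chi] h_\tau
\end{equation}
agrees with $P(\chi h_\tau)$ in a neighborhood of $J^-(x_0)$.

On the support of the first term we have $| \mathe^{\kappa \cdot z/\tau} | \leq \mathe^2$. On the support of the second we have $\varphi \leq -1/2$, so that term is exponentially small. Each derivative, and the return to the original coordinates and frame, costs only a fixed power of $\tau$. For every $j$ there is thus a number $\nu_j$, independent of $\nu$, with
\begin{equation}
\| F_\tau \|_{C^j} = \mathcal{O}( \tau^{\nu-\nu_j} ) .
\end{equation}

If a retarded Green's function existed, then $G P = 1$ and the support property would give $h_\tau(x_0) = (G F_\tau)(x_0)$. The supports of the $F_\tau$ lie in a fixed compact set, so by continuity the right-hand side is bounded by a constant times $\| F_\tau \|_{C^j}$ for some fixed $j$. By Eq.~\eqref{quasimode}, the norm of the left-hand side in the original frame is at least a positive constant times $\tau^4$. For $\nu > \nu_j + 4$ and $\tau \to 0$ this is a contradiction, which completes the proof of (B).

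\begin{thebibliography}{99}
\bibitem{dewittbrehme} B.~S. DeWitt and R.~W. Brehme, Ann. Phys. (N.Y.) \textbf{9}, 220 (1960).
\bibitem{kaywald} B.~S. Kay and R.~M. Wald, Phys. Rep. \textbf{207}, 49 (1991).
\bibitem{hollandswald} S. Hollands and R.~M. Wald, Commun. Math. Phys. \textbf{223}, 289 (2001).
\bibitem{hollands} S. Hollands, Rev. Math. Phys. \textbf{20}, 1033 (2008), arXiv:0705.3340.
\bibitem{bgp} C. B\"ar, N. Ginoux and F. Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization} (EMS, Z\"urich, 2007).
\bibitem{sahlmannverch} H. Sahlmann and R. Verch, Rev. Math. Phys. \textbf{13}, 1203 (2001).
\bibitem{ft} M.~B. Fr\"ob and M. Taslimi Tehrani, \emph{Green's functions and Hadamard parametrices for vector and tensor fields in general linear covariant gauges}, arXiv:1708.00444.
\bibitem{kajitani} K. Kajitani, Publ. RIMS Kyoto Univ. \textbf{15}, 519 (1979).
\bibitem{taglialatelavaillant} G. Taglialatela and J. Vaillant, Electron. J. Differ. Equ. \textbf{2019}, No.~130, 1 (2019).
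\bibitem{noakes} D.~R. Noakes, J. Math. Phys. \textbf{24}, 1846 (1983).
\bibitem{fhk} P. Figueras, A. Held and \'A.~D. Kov\'acs, \emph{Well-posed initial value formulation of general effective field theories of gravity}, arXiv:2407.08775.
\bibitem{fewsterklein} C.~J. Fewster and C.~K.~M. Klein, \emph{Coupled Proca theories: Green-hyperbolicity, quantization and applications to polarization measurement}, arXiv:2511.11348.
\bibitem{garciakhavkine} A. Garc\'{\i}a-Parrado and I. Khavkine, \emph{Conformal Killing initial data}, arXiv:1905.01231.
\bibitem{barvinskyvilkovisky} A.~O. Barvinsky and G.~A. Vilkovisky, Phys. Rep. \textbf{119}, 1 (1985).
\bibitem{bkw} A.~O. Barvinsky, A.~E. Kalugin and W. Wachowski, \emph{Schwinger--DeWitt expansion for the heat kernel of nonminimal operators in causal theories}, arXiv:2508.06439.
\bibitem{baer} C. B\"ar, Commun. Math. Phys. \textbf{333}, 1585 (2015), arXiv:1310.0738.
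\bibitem{dewitt} B.~S. DeWitt, \emph{Dynamical Theory of Groups and Fields} (Gordon and Breach, New York, 1965).
\bibitem{radzikowski} M.~J. Radzikowski, Commun. Math. Phys. \textbf{179}, 529 (1996).
\bibitem{hoermander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, Berlin, 1990), Sec.~7.5.
\bibitem{fewster} C.~J. Fewster, \emph{Hadamard states for decomposable Green-hyperbolic operators}, arXiv:2503.12537.
\bibitem{gmw} C. G\'erard, M. Molodyk and M. Wrochna, \emph{Hadamard states for linearized gravity on asymptotically flat spacetimes}, arXiv:2610.31214.
\bibitem{cmss} B. Costeri, S. Murro, G. Schmid and R.~D. Singh, \emph{Hadamard states for Yang--Mills theory linearised around flat connections on globally hyperbolic spacetimes}, arXiv:2611.36171.
\bibitem{goodmanwallach} R. Goodman and N.~R. Wallach, \emph{Symmetry, Representations, and Invariants} (Springer, New York, 2009).
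\bibitem{ivriipetkov} V.~Ya. Ivrii and V.~M. Petkov, Russ. Math. Surv. \textbf{29}(5), 1 (1974).
\bibitem{penrose} R. Penrose, in \emph{Differential Geometry and Relativity}, edited by M. Cahen and M. Flato (Reidel, Dordrecht, 1976), p.~271.
\bibitem{abp} M. Atiyah, R. Bott and V.~K. Patodi, Invent. Math. \textbf{19}, 279 (1973).
\end{thebibliography}

\end{document}
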